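# Exact quantum to classical crossover of many-body chaos in the spherical $p$-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov exponent $\lambda_L$ of the quantum spherical $p$-spin glass vanishes both at low temperature and at weak coupling. By what laws, and how does $\hbar$ enter them? We determine both limits for every $p\ge3$ from the large-$N$ equations, without an ansatz for the spectral function. In the weakly coupled paramagnet, $\lambda_L\propto J$ for even $p$ and $\lambda_L\propto J^2$ for odd $p$. For $p=3$ the high-temperature law is $T^{-3/2}$, which corrects the reported $T^{-2}$. In the marginal spin glass, $\lambda_L$ follows a single scaling function of $\hbar/T$ as $T\to0$, uniformly in $\hbar$. This function is the top of the spectrum of an explicit operator that does not depend on $p$. The exponent in $\lambda_L\sim T^\alpha$ therefore does not vary continuously: it equals 1 at $\hbar=0$ and 2 for every $\hbar>0$.

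---

The growth rate of an out-of-time-ordered correlator (OTOC) [1] is bounded by $2\pi T/\hbar$ [2], and the Sachdev-Ye-Kitaev (SYK) model reaches this bound [3]. Much less is known analytically about the way such a rate turns into a classical one. The spherical $p$-spin glass [4] is well suited to the question, because its large-$N$ equations close at every $\hbar$. Bera, Venkata Lokesh and Banerjee [5] solved them numerically for $p=3$. Their fits gave $\lambda_L\sim T^{-2}$ in the hot paramagnet (PM). In the marginal spin glass (mSG) they gave $\lambda_L\sim T^\alpha$, with $\alpha$ drifting from 1 to 2 as $\hbar$ grows.

We solve the same equations asymptotically, with the following results.

1. We obtain the quantum to classical crossover in the weakly coupled PM. At high temperature $\lambda_L\propto T^{-1/2}$ for even $p$ and $\lambda_L\propto T^{-3/2}$ for odd $p$.
2. On the quantum side of this crossover, for $p=3$, the activation energy of $\lambda_L$ is half the spectral gap.
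3. We obtain the full low-temperature crossover function of the mSG, including its classical end.
4. At any fixed $\hbar>0$ in the mSG, $\hbar\lambda_L/2\pi T\simeq5m/24$, where $m$ is the replica break point. Interactions renormalize the mass, but the renormalization cancels from this relation.

Here and below, $\simeq$ means that the ratio of the two sides tends to one.

The closest analytical work is by Anous and Haehl [6]. They found the value $5m/24$ perturbatively, in a strong-coupling limit on the quantum side of the crossover. Result 4 extends it to quantum fluctuations of arbitrary strength. The reduction to a Pöschl-Teller problem in that regime goes back to Refs. [5,9]. Later studies treated the classical dynamics [7] and chains [8] numerically, and Ref. [8] retains the $T^{-2}$ law. Our thermal factors in the PM have an analogue in the dilute charged SYK model [10]. The special role of odd potentials on a sphere is familiar from spectral geometry [11].

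*Model.—* The Hamiltonian is
$$\mathcal H=\sum_i\frac{\pi_i^2}{2M}+\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}s_{i_1}\cdots s_{i_p},\qquad\sum_i s_i^2=N,$$
with $[s_i,\pi_j]=i\hbar\delta_{ij}$ and Gaussian couplings of variance $J^2p!/2N^{p-1}$. We set $k_B=1$.

*Large-$N$ saddle points.—* Let $Q(\tau)$ be the imaginary-time autocorrelation, with $Q(0)=1$, and let $q$ be the Edwards-Anderson parameter. The response $\chi(i\omega_l)=\hbar^{-1}\int_0^{\hbar/T}e^{i\omega_l\tau}(Q-q)\,d\tau$ satisfies [4,5]
$$\chi^{-1}(i\omega_l)=M\omega_l^2+z_0-\frac{pJ^2}{2\hbar}\int_0^{\hbar/T}e^{i\omega_l\tau}\,(Q^{p-1}-q^{p-1})\,d\tau,\tag{1}$$
where $z_0$ is a Lagrange multiplier. Write $\chi_0=\chi(0)$. The PM has $q=0$, while the mSG has
$$\tfrac12p(p-1)J^2q^{p-2}\chi_0^2=1,\qquad m=(p-2)T\chi_0/q.\tag{2}$$
In both phases we define a frequency and a crossover variable,
$$\omega_0=(M\chi_0)^{-1/2},\qquad b=\hbar\omega_0/2T.$$
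By a solution we mean one with the usual positive spectral representation.

*Ladder kernel and Lyapunov exponent.—* With the Wightman function $W(t)=Q(\hbar/2T+it)$, the growing part of the OTOC obeys [5,6]
$$f(\omega)=\tfrac12p(p-1)J^2\,|\chi(\omega+i\lambda/2)|^2\int dt\,e^{i\omega t}\,W(t)^{p-2}f(t).\tag{3}$$
The exponent $\lambda_L$ is the value of $\lambda$ at which the top of the spectrum of the symmetrized kernel equals one. There is at most one such value (Supplemental Material, Sec. S1).

*Crossover in the paramagnetic phase.—*

**Theorem 1.** Let $J/T\to0$ in the PM, with $\hbar^2/MT$ tending to a finite limit, possibly zero. Then $b$ tends to the root of $4b\tanh b=\lim\hbar^2/MT$, and $M\omega_0^2\simeq Tb\coth b$. Moreover,
$$\lambda_L\simeq\begin{cases}\Lambda_p\,\omega_0\sqrt{\varepsilon},&p\text{ even},\\[2pt] \Lambda_p(b)\,\omega_0\,\varepsilon,&p\text{ odd},\end{cases}\qquad\varepsilon\simeq\frac{pJ^2}{2M^2\omega_0^4\,(2\cosh b)^{p-2}}.\tag{4}$$
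The coefficients $\Lambda_p$ are fixed by the coupling-free equations (S8)–(S10). They lie between positive constants that depend only on $p$. In particular, for $p=3$,
$$\lambda_L\simeq\frac{3\Lambda_3(b)\,J^2}{4M^2\omega_0^3\cosh b},\qquad1.4<\Lambda_3(b)<2.91.\tag{5}$$

The proof is in Sec. S2. The mechanism is that all $N$ modes have the same frequency at $J=0$, so the linewidth must be found self-consistently. For even $p$, the envelope of the line obeys the infinite-temperature SYK equation. For odd $p$, no sum of $p-1$ frequencies $\pm\omega_0$ equals $\omega_0$. Scattering then proceeds at second order, through weak satellite lines at even multiples of $\omega_0$.

At fixed $\hbar$ and $T\to\infty$ we have $b\to0$, and Eq. (5) becomes
$$\lambda_L\simeq\tfrac34\Lambda_3(0)\,J^2M^{-1/2}\,T^{-3/2}.$$
The fitting form $T^{-2}e^{-c/\sqrt T}$ of Ref. [5] has local exponent $2-c/(2\sqrt T)$, so it can imitate this law over a finite range.

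If $b$ is taken large after the weak-coupling limit, Eq. (5) gives $\lambda_L\sim e^{-E_g/2T}$, with gap $E_g=\hbar\omega_0\simeq\hbar^2/2M$. In this regime the rate is exponentially larger than the estimate $e^{-E_g/T}$ of Ref. [5].

*Crossover in the spin glass phase.—* Define
$$S(x)=\frac{\sinh x}{x},\qquad\rho_0(\omega)=\frac{\sqrt{4-\omega^2}}{2\pi},\qquad u_b(\omega)=\frac{\rho_0(\omega)}{S(b\omega)},$$
with $\rho_0=0$ for $|\omega|>2$. Let $\Phi(b)$ be the top of the spectrum of
$$\mathcal L_b\phi=\pi\sqrt{\rho_0}\,\big[u_b*(\sqrt{\rho_0}\,\phi)\big]-\frac\pi2\,S(b\omega)\,(u_b*u_b)\,\phi\tag{6}$$
on $L^2[-2,2]$, where $*$ denotes convolution.

**Theorem 2.** Fix $p,J,M,\hbar_0$ and $q_0>0$. As $T\to0$, uniformly over mSG solutions with $0\le\hbar\le\hbar_0$ and $q\ge q_0$,
$$\lambda_L\simeq m\,\omega_0\,\Phi\!\left(\frac{\hbar\omega_0}{2T}\right).\tag{7}$$
The function $\Phi$ is continuous and positive. It satisfies $0.32<\Phi(0)\le4/(3\pi)$, and $\Phi(b)\simeq5\pi/(24b)$ as $b\to\infty$.

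The proof is in Sec. S3. The condition on $q$ excludes only the unphysical branch with $q\to0$. With $J_2=J\sqrt{p(p-1)/2}$, the two ends of Eq. (7) are
$$\lambda_L\simeq\Phi(0)\,\frac{(p-2)\,T}{\sqrt{MJ_2}}\quad(\hbar=0),\qquad\lambda_L\simeq\frac{5\pi}{12}\,\frac{(p-2)\chi_0}{q}\,\frac{T^2}{\hbar}\quad(\hbar>0\text{ fixed}).$$
Values of $\alpha$ between 1 and 2 are thus effective slopes over a finite temperature window. For $p=3$, the $T^2$ coefficient agrees with Ref. [6] and is $5/2$ times the estimate of Ref. [5]. We also see that $\lambda_L(\hbar,T)/\lambda_L(0,T)\to0$ at fixed $\hbar>0$. At low enough temperature, quantum fluctuations always make the glass less chaotic than its classical counterpart.

*Conclusions.—* The single variable $\hbar\omega_0/2T$ controls the quantum to classical crossover in both phases, and Eqs. (4) and (7) give the corresponding laws. The theorems concern solutions of Eqs. (1)–(3), whose large-$N$ derivation we take from Refs. [4–6]. The constants $\Phi(0)$ and $\Lambda_p$ are characterized exactly and bounded, but not evaluated numerically. The neighborhood of the dynamical transition remains open, as does the limit $T\to0$ of the gapped PM at fixed coupling.

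---

# Supplemental Material

## S1. Spectral form of the saddle-point and kernel equations

From now on frequencies and rates are in units of $\omega_0$, and times are in units of $1/\omega_0$. A finite measure $\rho(d\nu)$ and its transform $\rho(t)=\int e^{-i\nu t}\rho(d\nu)$ share a symbol. Products of measures are taken in time, so they are convolutions in frequency. We write $\|\rho\|$ for the total mass and $G_\rho(\zeta)=\int\rho(d\nu)/(\zeta-\nu)$. Constants $C$ stay bounded in the limit under consideration.

### 1. Saddle point

The function $R=\chi/\chi_0$ is represented by an even probability measure $\rho$:
$$R(\zeta)=\int\frac{\nu^2\rho(d\nu)}{\nu^2-\zeta^2}=1-\zeta G_\rho(\zeta).\tag{S1}$$
Then $Q-q=T\chi_0E(\tau)$, where
$$E(\tau)=\int e^{\nu(b-\tau)}u(d\nu),\qquad u=\rho/S(b\nu).$$
On $[0,b]$ the function $E$ decreases and has mean 1. The Wightman function is $q+T\chi_0u(t)$.

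We split the self-energy into a linear part $\theta E$ and a polynomial $P(E)$ with $P(0)=0$:

- In the PM, $\theta=0$ and $P(x)=\varepsilon\,[2S(b)]^{p-2}x^{p-1}$, where $\varepsilon=\frac p2J^2\chi_0^2\,[T\chi_0/2S(b)]^{p-2}$.
- In the mSG, $\theta=1$ and $P'(x)=[1+mx/(p-2)]^{p-2}-1$, by Eq. (2).

Introduce the positive even measures
$$n=P(u),\qquad v=P'(u),\qquad k=S(b\nu)\,n.$$
The Matsubara coefficients of $P(E)$ are
$$\frac1b\int_0^b\cos(\omega_l\tau)P(E)\,d\tau=\Pi(i\omega_l),\qquad\Pi(\zeta)=\int\frac{\nu^2k(d\nu)}{\nu^2-\zeta^2},\tag{S2}$$
where $\omega_l=\pi l/b$ and the value at $l=0$ is $\|k\|$. Eliminating $z_0$ with the $l=0$ equation and continuing Eq. (1) analytically gives
$$R^{-1}+\theta R=1+\theta-\zeta^2\mathcal M(\zeta),\qquad\mathcal M=1+\int\frac{k(d\nu)}{\nu^2-\zeta^2}=1-\frac{G_k}{\zeta}.\tag{S3}$$
At $\hbar=0$ we have $S=E=1$, and these are the classical equilibrium equations. Expanding Eq. (S3) at large imaginary $\zeta$ yields the sum rules
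$$\int\nu^2\,d\rho=1,\qquad\int(\nu^2-1)^2\,d\rho=\theta+\|k\|.\tag{S4}$$
In particular, $1\le E(0)=\int b\nu\coth(b\nu)\,d\rho\le1+b$.

### 2. Kernel

Put $\zeta=\omega+i\eta$ with $\eta=\lambda/2$. The symmetrized kernel of Eq. (3) acts on $L^2(d\omega)$ as
$$K_\lambda=|R|\,(\theta+v\,*)\,|R|.$$
It preserves positivity. Its norm $\kappa(\lambda)$ is therefore the top of its spectrum, and can be computed from nonnegative trial functions.

We need two bounds:
$$|R|\le\lambda^{-1}\int|\nu|\,d\rho\le\lambda^{-1},\qquad|R'/R|\le2/\eta.\tag{S5}$$
The first follows from $|\nu^2-\zeta^2|\ge\lambda|\nu|$. For the second, $\zeta R=\int\nu^2d\rho/(\nu-\zeta)$ implies $|(\zeta R)'|\le\mathrm{Im}(\zeta R)/\eta$. A fermionic bound of this kind appears in Ref. [12].

**Lemma.** The function $\ln\kappa(\lambda)$ is convex and strictly decreasing.

*Proof.* The operator $R(\cdot+z)(\theta+v\,*)R(\cdot+z)$ is analytic for $\mathrm{Im}\,z>0$. Its norm is $\kappa(2\,\mathrm{Im}\,z)$, because phases and real translations act unitarily. Hadamard's three-lines theorem gives convexity. By Eq. (S5), $\ln\kappa\to-\infty$ as $\lambda\to\infty$, and a convex function with this property is strictly decreasing. ∎

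We set $\lambda_L=0$ if $\kappa$ never reaches 1. Substituting $f=|R|\phi$ in $\langle\phi,(K_\lambda-1)\phi\rangle$ shows that $\lambda<\lambda_L$ exactly when
$$\mathcal Q_\lambda[f]=\langle f,v*f\rangle-\int Uf^2,\qquad U=|R|^{-2}-\theta,\tag{S6}$$
is positive for some real $f$.

## S2. Lyapunov exponent in the PM phase: proof of Theorem 1

### 1. Concentration of the spectrum

The spherical constraint reads $T\chi_0E(0)=1$. Hence $4b^2=(\hbar^2/MT)E(0)$, and $E(0)\le1+b$ shows that $b$ is bounded. It follows that $\varepsilon\to0$ and, by Eq. (S2), that $\|k\|=O(\varepsilon)$.

By Eq. (S4), $\rho$ concentrates at $\pm1$, so $E(0)-b\coth b\to0$. This proves the statements about $b$, $\omega_0$ and $\varepsilon$.

Call the part of $\rho$ within $1/(4p)$ of $\pm1$ the *line*, and the rest the *remainder*. Equation (S4) gives $\int_{\rm rem}(1+\nu^4)\,d\rho=O(\varepsilon)$. Let $I_\pm=[\pm1-\frac14,\pm1+\frac14]$, and set
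$$\gamma=\sqrt\varepsilon\quad(p\text{ even}),\qquad\gamma=\varepsilon\quad(p\text{ odd}).$$
Then, for every choice of signs,
$$k(I_\pm)=O(\gamma^2),\qquad v(I_\pm-I_\pm)=O(\gamma^2).\tag{S7}$$
For even $p$ this is immediate. For odd $p$, a sum of $p-1$ line frequencies lies within $1/4$ of an even integer, and a sum of $p-2$ lies within $1/4$ of an odd integer. Each contribution to Eq. (S7) therefore contains a remainder factor.

### 2. Limiting line shape

Write $R^{-1}=F(\zeta)+\zeta\int_{I_+}k(d\nu)/(\zeta-\nu)$. Near 1, the function $F=1-\zeta^2+O(\varepsilon)$ is analytic. It has a real zero $\nu_1=1+O(\varepsilon)$, with $F'(\nu_1)\to-2$.

By the limit of a measure *at harmonic $j$* we mean its vague limit in the variable $x$ defined by $\nu=j\nu_1+\gamma x$. Along a subsequence, $2\rho\to g$ and $k/2\gamma^2\to\sigma$ at harmonic 1. At $\zeta=\nu_1+\gamma z$,
$$\gamma R\to-\tfrac12G_g(z),\qquad R^{-1}/\gamma\to-2z+2G_\sigma(z).$$
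Thus
$$G_g=\frac1{z-G_\sigma},\qquad\text{equivalently}\qquad\dot g=-\sigma\star g,\quad g(0)=1,\tag{S8}$$
where $(\sigma\star g)(t)=\int_0^t\sigma(t-t')g(t')\,dt'$. Since $\sigma$ is finite, $g$ has mass one and variance $\|\sigma\|$. So the line loses no weight on the scale $\gamma$.

Let $X$ be a formal variable and $[\,\cdot\,]_j$ the coefficient of $X^j$. The harmonics of $2S(b)u$ tend to those of $\varphi=gX+\bar gX^{-1}$. For even $p$ this gives
$$\sigma=\tfrac14[\varphi^{p-1}]_1=\tfrac14\tbinom{p-1}{p/2}|g|^{p-2}g.\tag{S9a}$$

For odd $p$ we also need the satellites. For even $j$ with $|j|\le p-1$, let $d_j$ be a subsequential limit of $2S(b)u/\gamma$ at harmonic $j$. Put $n_j=[\varphi^{p-1}]_j$ and $c_j=S(jb)/2S(b)$. At $\zeta=j\nu_1+\gamma z$,
$$G_k\to c_jG_{n_j},\qquad G_\rho\to\frac{j}{j^2-1}+c_jG_{d_j},\qquad R\to R_j=\frac1{1-j^2+jc_jG_{n_j}}.$$
The exact identity $G_\rho=R\,(G_k-\zeta)$ then determines $d_j$.

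Next expand $u^{p-1}$ on $I_+$ in line and remainder factors. Terms with no remainder factor vanish there, and terms with two or more contribute $O(\varepsilon^3)$ to $k$. In the terms with exactly one, the line factors are tight on the scale $\gamma$, so only the $d_j$ survive in the limit. With $D=\sum_jd_jX^j$, we obtain
$$G_{d_j}=\frac{R_jG_{n_j}}{1-j^2},\qquad\sigma=\frac{p-1}4\,[\varphi^{p-2}D]_1.\tag{S9b}$$

In time, the first relation reads $(1-j^2)^2d_j=n_j+ij(1-j^2)c_j\,n_j\star d_j$. Equations (S8) and (S9) thus form a Volterra system with polynomial nonlinearities. Its bounded solution is unique by Gronwall's inequality, so the limits do not depend on the subsequence. We also read off $\|d_j\|=\|n_j\|/(1-j^2)^2$, which shows that $\|\sigma\|$ is independent of $b$.

### 3. Limiting kernel

Fix $\ell>0$ and put $\lambda=\gamma\ell$. At $z=x+i\ell/2$, define
$$A_1(x)=A_{-1}(-x)=\tfrac12|G_g(z)|,\qquad A_j(x)=|R_j(z)|\quad(j\text{ even}).$$
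Let $\mathcal K_\ell$ be the operator with blocks
$$(\mathcal K_\ell)_{jj'}=A_j\,\big([V]_{j-j'}*\big)\,A_{j'}.\tag{S10}$$

- For even $p$, the indices are $\pm1$ and $V=(p-1)\varphi^{p-2}$.
- For odd $p$, the even indices are included and $V=(p-1)[\varphi^{p-2}+(p-2)\varphi^{p-3}D]$. Blocks with two even indices are set to zero.

We claim that $\kappa(\gamma\ell)\to\|\mathcal K_\ell\|$.

First we localize the quadratic form. By Eq. (S5), $|R|\le1/(\gamma\ell)$ everywhere. Outside $I_\pm$ the line contributes $O(1)$ to $R$ and the remainder contributes $O(\varepsilon/\lambda)$, so $|R|\le C$ there. The part of $K_\lambda$ with both frequencies outside $I_\pm$ is therefore $O(\varepsilon)$. The mixed part is $O(\varepsilon/\gamma)$, and the part with both frequencies inside is $O(1)$ by Eq. (S7).

On $I_\pm$, tightness of the line makes $\gamma|R|$ uniformly small at large $|x|$. For odd $p$, the measure $v/\gamma$ is tight about the odd harmonics. Up to an arbitrarily small error in norm, we may thus restrict both frequencies to bounded $x$ at the harmonics listed above. There the rescaled $|R|$ converges uniformly to $A_j$, and the rescaled $v$ converges vaguely to $[V]_{j-j'}$. Continuous trial functions of compact support now give $\liminf\kappa\ge\|\mathcal K_\ell\|$.

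For the converse, take normalized near-maximizers $\phi\ge0$ and replace them by $\tilde\phi=(\phi^2*\varsigma^2)^{1/2}$. Here $\varsigma$ is smooth, $L^2$-normalized and supported in $|x|\le\delta$. This replacement preserves the norm. The Cauchy-Schwarz inequality gives $\|\tilde\phi'\|\le\|\varsigma'\|$ and
$$\tilde\phi(x)\tilde\phi(x')\ge\int\varsigma(y)^2\,\phi(x-y)\,\phi(x'-y)\,dy.$$
With the second bound in Eq. (S5), this implies
$$\langle\tilde\phi,K_\lambda\tilde\phi\rangle\ge e^{-8\delta/\ell}\,\langle\phi,K_\lambda\phi\rangle.$$
The functions $\tilde\phi$ are bounded and equicontinuous, so a subsequence converges locally uniformly at each harmonic. The limit has total norm at most one. Hence $\limsup\kappa\le e^{8\delta/\ell}\|\mathcal K_\ell\|$, and $\delta\to0$ proves the claim.

The function $\|\mathcal K_\ell\|$ is positive, inherits log-convexity, and vanishes as $\ell\to\infty$. It is therefore strictly decreasing. Consequently $\lambda_L/\gamma\to\Lambda_p$, where $\Lambda_p$ is the root of $\|\mathcal K_\ell\|=1$. It remains to show that this root exists and to bound it.

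### 4. Bounds on the coefficient

Maximizing $\langle\phi,(\mathcal K_\ell-1)\phi\rangle$ over the even components (e) leaves an operator on the components $\pm1$ (o):
$$\mathcal K^{\rm red}=\mathcal K_{oo}+\mathcal K_{oe}\mathcal K_{eo}.$$
We have $\|\mathcal K_\ell\|>1$ exactly when $\|\mathcal K^{\rm red}\|>1$.

Let a superscript $\ell$ denote the density obtained by smoothing with a Lorentzian of half-width $\ell/2$. Smoothing commutes with convolution. The imaginary parts of Eqs. (S8) and (S9b) are
$$g^\ell=4A_1^2\,(\sigma^\ell+\ell/2\pi),\qquad d_j^\ell=A_j^2\,n_j^\ell.$$
Take $\phi_1(x)=\phi_{-1}(-x)=g^\ell/A_1$, which is square integrable.

For even $p$ we find $(\mathcal K_{oo}\phi)_1=4(p-1)A_1\sigma^\ell$. For odd $p$, the two terms of $\mathcal K^{\rm red}$ give $4(p-2)A_1\sigma^\ell$ and $4(p-1)A_1\sigma^\ell$. In both cases
$$(\mathcal K^{\rm red}\phi)_1=\frac{r\,\sigma^\ell}{\sigma^\ell+\ell/2\pi}\,\phi_1,\qquad r=\begin{cases}p-1,&p\text{ even},\\2p-3,&p\text{ odd}.\end{cases}$$
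Since $\sigma^\ell\le2\|\sigma\|/(\pi\ell)$, the Schur test gives the upper bound
$$\Lambda_p^2\le4(r-1)\|\sigma\|.$$

By Parseval's identity, $\langle\phi,(\mathcal K^{\rm red}-1)\phi\rangle$ has the sign of $(r-1)\int e^{-\ell|t|}\sigma\bar g\,dt-\ell$. As measures, $\sigma\ge s_p|g|^{r-1}g$, with a constant $s_p>0$ that depends only on $p$. For even $p$ this is Eq. (S9a). For odd $p$ it follows by keeping only $d_0=n_0$ in Eq. (S9b). Thus $\ell<\Lambda_p$ whenever
$$\ell<(r-1)\,s_p\int e^{-\ell|t|}\,|g(t)|^{r+1}dt.\tag{S11}$$
A probability measure of variance $s^2$ satisfies $|g(t)|\ge\cos st$ for $s|t|\le\pi/2$ [13]. With $s^2=\|\sigma\|$, Eq. (S11) gives a positive lower bound on $\Lambda_p$ that is independent of $b$.

For $p=3$ we have $r=3$, $s_3=1$ and $s^2=\frac12(2+\frac19)=\frac{19}{18}$. The upper bound is $\sqrt{76}/3<2.91$. On $[0,\pi/2]$, the weight $\cos^4y$ has integral $3\pi/16$ and mean $\bar y=\frac\pi4-\frac4{3\pi}$. By Jensen's inequality, the right side of Eq. (S11) is at least $(3\pi/4s)\,e^{-\ell\bar y/s}$. At $\ell=1.4$ this exceeds $1.402$. ∎

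## S3. Lyapunov exponent in the mSG phase: proof of Theorem 2

### 1. Exact bounds on the loss term

Let $\omega>0$ and $a(\omega)=\mathrm{Im}\,R(\omega+i\eta)>0$. The imaginary part of Eq. (S3) is
$$Ua=\lambda\omega+\mathrm{Im}\,\Pi.\tag{S12}$$
In particular $U>0$, so $|R|<1$. With $Y=\zeta\sqrt{\mathcal M}$, Eq. (S3) becomes
$$Y=i(R^{-1/2}-R^{1/2}),\qquad R=1-\tfrac12Y^2+iY\sqrt{1-Y^2/4}.\tag{S13}$$
Since $\mathrm{Im}\,\mathcal M\ge0$, we have $\arg Y\ge\arg\zeta$. Writing $\psi=\arg R$, this says
$$\frac{1-|R|}{1+|R|}\ge\frac\eta\omega\tan\frac\psi2\ge\frac{\eta a}{2\omega}.$$
The left side is at most $U/4$. Combining this with Eq. (S12),
$$U\ge\lambda\max(a/\omega,\ \omega/a)\ge\lambda.\tag{S14}$$

### 2. The renormalized mass is bounded

Under the hypotheses of the theorem, $m\to0$ and $mb$ is bounded. Also $P(E)\le CmE^2$, because $T\chi_0E\le1$ and $q\ge q_0$. It suffices to treat two kinds of sequences:

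- (i) $b$ has a finite limit. We then set $h=1$.
- (ii) $b\to\infty$. We then set $h=1/b$.

Let $\mu=\mathcal M(i\pi h)\ge1$. In case (i), Eq. (S2) gives $\|k\|=O(m)$, so $\mu\to1$.

In case (ii), Eq. (S3) gives $(1-R)^2=Ry^2\mathcal M$ at $\zeta=iy$. Since $\mathcal M(iy)$ decreases with $y$,
$$\int\frac{y^2\,d\rho}{\nu^2+y^2}=1-R(iy)\le y\sqrt\mu\qquad(y\ge\pi h).\tag{S15}$$
For $0<\tau\le b$,
$$\frac{\cosh\nu(b-\tau)}{S(b\nu)}\le(1+2b|\nu|)\,e^{-|\nu|\tau}\le\frac{Cb}{\tau}\,\frac{\pi^2}{\pi^2+\nu^2\tau^2}.$$
Taking $y=\pi/\tau$ in Eq. (S15) gives $\tau^2E(\tau)\le Cb\sqrt\mu$. Now use Eq. (S2) at $l=0$ and $l=1$, together with the fact that $E$ has mean 1:
$$\mu-1=\frac{b}{\pi^2}\int_0^b\Big(1-\cos\frac{\pi\tau}b\Big)P(E)\,d\tau\le\frac{Cm}b\int_0^b\tau^2E^2\,d\tau\le Cmb\sqrt\mu.$$
So $\mu$ is bounded, and we pass to a subsequence along which it converges. In both cases $\|u\|=E(b)\le Ch$, and hence $\|n\|\le Cmh^2$.

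### 3. Convergence of the spectral function

We regard all measures as measures in $x=\nu/h$. On $|x|\le L$, the mass of $k/h^2$ is at most $C_Lm$. Let $L\to\infty$ slowly enough that this mass still vanishes.

For any finite measure, the set where $|G(x+i0)|>s$ has length at most $C/s$ times the total mass [14]. The part of $k$ with $|x|\le L$ therefore makes a vanishing contribution to $\mathcal M(hz)$, both in the upper half-plane and in measure on the real axis. The rest of $k$ contributes $\mu-1+o(1)$, uniformly for bounded $z$. Hence $\mathcal M(hz)\to\mu$ in both senses.

Insert this in Eq. (S13) and use $G_\rho=(1-R)/\zeta$. Convergence in the half-plane shows that $\rho/h\to\rho_*\,dx$ vaguely, where
$$\rho_*=\rho_0\quad\text{in case (i)},\qquad\rho_*=\sqrt\mu/\pi\quad\text{in case (ii)}.$$
Convergence on the real axis shows that the absolutely continuous densities tend to $\rho_*$ in measure. By Scheffé's lemma, these two facts give convergence in total variation on bounded intervals.

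The tails of $u/h$ are uniformly small, by Eq. (S4) in case (i) and by Eq. (S15) in case (ii). Therefore, in total variation,
$$\frac uh\to u_*,\qquad\frac v{mh}\to u_*,\qquad\frac n{mh^2}\to\tfrac12\,u_**u_*.\tag{S16}$$
Here $u_*=u_b$ in case (i). In case (ii), $u_*=\sqrt\mu\,w/\pi$ with $w(x)=x/\sinh x$.

### 4. The kernel at bounded frequencies

Put $\lambda=mh\ell$ with $\ell>0$ fixed, and $\omega=hx$. We have
$$\mathrm{Im}\,\Pi=\lambda\omega\int\frac{\nu^2\,k(d\nu)}{|\nu^2-\zeta^2|^2},\tag{S17}$$
and the same formula with $\rho$ in place of $k$ gives $a$. Keep $x$ bounded and split these integrals at $|\nu|=Lh$, with $L$ fixed and large.

The inner parts are Lorentzian smoothings of $\pi\nu k$ and $\pi\nu\rho$, whose width in $x$ is $m\ell/2\to0$. After division by $mh^2$ and $h$ respectively, they converge in $L^1$ by Eq. (S16). The outer part of $\mathrm{Im}\,\Pi$ is $\lambda\omega\,[\mu-1+O(L^{-2})+o(1)]$. The outer part of $a$ is $O(\lambda)$, using Eq. (S15) in case (ii).

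Equation (S12) now gives, locally in measure,
$$\frac U{mh}\to U_*=\frac{\mu\ell}{\pi\rho_*}+\frac{u_**u_*}{2u_*},$$
with $U_*=\infty$ where $\rho_*=0$. The limit of $\mathcal Q_\lambda/mh$ is the form $\mathcal Q_*[f]=\langle f,u_**f\rangle-\int U_*f^2$.

In case (i), $\mathcal Q_*[f]=\langle\phi,(\mathcal L_b-\ell)\phi\rangle$ with $f=\sqrt{\pi\rho_0}\,\phi$. In case (ii),
$$\mathcal Q_*[f]=\sqrt\mu\,\langle f,(\mathcal L_\infty-\ell)f\rangle,\qquad\mathcal L_\infty f=\frac1\pi\Big(w*f-\frac{w*w}{2w}\,f\Big).$$
The mass appears only as an overall factor, and so cannot affect the sign of the form. Let $\ell_*$ be the top of the spectrum of $\mathcal L_b$ or $\mathcal L_\infty$, as appropriate. We show in Sec. S3.6 that $\ell_*>0$.

*Suppose $\ell<\ell_*$.* Choose a bounded $f$, compactly supported in $\{\rho_*>0\}$, with $\mathcal Q_*[f]>0$. Remove from its support a set of vanishing measure outside which $U/mh$ converges uniformly. Then $\mathcal Q_\lambda>0$ eventually, so
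$$\liminf\lambda_L/mh\ge\ell_*.$$

*Suppose $\ell>\ell_*$,* and put $\delta=\ell-\ell_*$. Since $\pi\rho_0\le1$ and $\mu\ge1$, we have $\mathcal Q_*[f]\le-\delta\|f\|^2$. Consider normalized functions supported in a fixed bounded interval, with weak limit $f$. Convolution with $u_*$ is compact on that interval. The function $U/mh-\delta$ is nonnegative by Eq. (S14), so its quadratic form is lower semicontinuous along the sequence. Hence
$$\limsup\mathcal Q_\lambda/mh\le\mathcal Q_*[f]+\delta\|f\|^2-\delta\le-\delta.\tag{S18}$$

### 5. The kernel at high frequencies

We must still exclude faster growth at $|x|\gg1$, where the spectral function is not known. We show that for some $\delta'>0$ and $L$, eventually
$$\mathcal Q_\lambda[f]\le-\delta'mh\,\|f\|^2\quad\text{for all }f\text{ supported in }x\ge L.\tag{S19}$$
The region $x\le-L$ follows by symmetry.

In case (i), $|\zeta G_k|\le|\zeta|\,\|k\|/\eta\le C|\zeta|$. Equation (S3) then gives $U\ge1$ at large $|\omega|$. Since $\|v\|=O(m)$, this proves Eq. (S19).

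In case (ii), fix $A$ large and $\epsilon$ small, and take $B\gg A$. Because $n\ge\frac m2\,u*u$, we have
$$n\ge m\,u|_{[-A,A]}*u|_{(B,\infty)}.$$
Write Eq. (S17) as $\int_{\nu>0}H(\omega,\nu)\,\nu\,k(d\nu)$, where
$$H(\omega,\nu)=\frac{4\eta\omega\nu}{[(\omega-\nu)^2+\eta^2][(\omega+\nu)^2+\eta^2]}.$$
For $|y|\le A$ and $x,x'\ge B$, with $B$ large enough,
$$H(hx,hx'+hy)\,\sinh(x'+y)\ge(1-\epsilon)\,e^y\,H(hx-hy,hx')\,\sinh x'.$$
We apply this with $\nu k=h\sinh(\nu/h)\,n$ and $\nu\rho=h\sinh(\nu/h)\,u$. For $x\ge3B$, the omitted range $0<x'\le B$ contributes only $O(\lambda)$ to $a(x-y)$. The resulting error in $\mathrm{Im}\,\Pi$ is $O(mh\lambda)$, which is eventually below $\lambda\omega/2$. Equation (S12) therefore gives
$$U(x)\ge\frac{\lambda\omega}{2a(x)}+(1-\epsilon)\,m\int_{|y|\le A}u(dy)\,\frac{e^ya(x-y)}{a(x)}.$$
Now use $2f(x)f(x-y)\le sf(x)^2+s^{-1}f(x-y)^2$ with $s=e^ya(x-y)/a(x)$. Since $u$ is even, the two terms on the right have equal integrals. Together with Eq. (S16), this yields
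$$\int Uf^2\ge\int\frac{\lambda\omega}{2a}f^2+\langle f,v*f\rangle-\epsilon'mh\,\|f\|^2,$$
where $\epsilon'$ can be made arbitrarily small by the choice of $A$ and $\epsilon$.

Average this inequality, with weight $1-t$, and the bound $U\ge\lambda a/\omega$ of Eq. (S14), with weight $t$. The arithmetic-geometric mean inequality removes the unknown $a$:
$$-\mathcal Q_\lambda[f]\ge mh\,\big[\ell\sqrt{2t(1-t)}-Ct-\epsilon'\big]\,\|f\|^2.$$
Here $C$ bounds $\|v\|/mh$. Choosing first $t$ and then $\epsilon'$ small proves Eq. (S19).

To join the regions, take a partition $j_-^2+j_0^2+j_+^2=1$ with slopes $O(1/L)$. Let $j_0$ be supported in $|x|\le2L$ and $j_\pm$ in $\pm x\ge L$. Then
$$\Big|\mathcal Q_\lambda[f]-\sum_i\mathcal Q_\lambda[j_if]\Big|\le C\,\|f\|^2\int v(dy)\,\min(1,y^2/L^2).$$
By Eq. (S16), for large $L$ this is an arbitrarily small multiple of $mh\|f\|^2$. Equations (S18) and (S19) then give $\mathcal Q_\lambda\le0$ eventually, for each $\ell>\ell_*$. We conclude that
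$$\lambda_L/mh\to\ell_*.$$

### 6. Properties of the scaling function

*Continuity and positivity.* The operator $\mathcal L_b$ is norm continuous in $b$, so $\Phi$ is continuous. The trial function $\phi=u_b/\sqrt{\rho_0}$ gives
$$\Phi(b)\ge\frac\pi2\,\frac{\int u_b\,(u_b*u_b)}{\int u_b^2/\rho_0}>0.$$

*Classical end.* At $b=0$ this bound equals $\frac14\int c^3dt$, where $c(t)=\mathrm J_1(2t)/t$ is the transform of $\rho_0$ and $\mathrm J_1$ is the Bessel function. We have $c\ge\cos t$ for $|t|\le\pi/2$ [13], $c>-0.14$ everywhere, and $\int c^2dt=16/(3\pi)$. Therefore
$$\Phi(0)\ge\tfrac14\Big[\tfrac43-0.14\Big(\tfrac{16}{3\pi}-\tfrac\pi2\Big)\Big]>0.32.$$
The Schur test with weight $\sqrt{\rho_0}$ bounds the first term of $\mathcal L_0$ by multiplication with $\pi\rho_0*\rho_0$. Hence
$$\Phi(0)\le\frac\pi2\max(\rho_0*\rho_0)=\frac\pi2\int\rho_0^2=\frac4{3\pi}.$$

*Quantum end.* The transform of $w$ is $\frac{\pi^2}2\,\mathrm{sech}^2y$ with $y=\pi t/2$. This implies $w*w=\frac13(x^2+\pi^2)\,w$, and so
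$$\mathcal L_\infty=\frac\pi{24}\big(\partial_y^2+12\,\mathrm{sech}^2y-4\big).$$
The nodeless eigenfunction is $\mathrm{sech}^3y$, with eigenvalue $5\pi/24$.

Finally, in the variable $x=b\omega$, the operator $b\mathcal L_b$ converges in norm to $\mathcal L_\infty$ on bounded intervals. Its first term is bounded by $\pi/2$. Its loss term is at least a constant times $x^2$, as one sees by restricting the convolution $u_b*u_b$ to frequencies between $\omega/4$ and $3\omega/4$. Near-maximizers therefore have weight $O(L^{-2})$ outside $|x|\le L$, and $b\,\Phi(b)\to5\pi/24$.

Cases (i) and (ii) thus both give Eq. (7). Every sequence with $T\to0$ has a subsequence of one of these two kinds, so the convergence is uniform. ∎
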